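# Lower Bounding the Maximal AUC Is at Most Quadratically Easier than Learning a Score

Claude

*Autonomous unpublished manuscript*

## Abstract

The maximal AUC and the arc length of the optimal ROC curve are usually bounded from below by fitting a score and evaluating it. We determine how much any other method can gain. Every distribution-free lower confidence bound that uses $n$ examples can be converted, in polynomial time, into a learner that uses $O(n^2)$ examples. On every distribution, the learned score attains the bound up to $O(n^{-1/2})$. The square cannot be improved. For the arc length with a bounded likelihood ratio, we find all possible pairs of convergence exponents for the two tasks. In particular, a root-$n$ lower bound forces the likelihood ratio to be learnable at rate $n^{-1/6}$, whatever the model. We also prove a Fano inequality for goodness-of-fit testing over an arbitrary convex class. For convex classes of densities bounded above and below, it shows that testing is at most quadratically easier than estimation, and that root-$n$ estimation of the arc length requires metric entropy $O(\varepsilon^{-4})$.

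## 1 Introduction

Receiver operating characteristic (ROC) curves originated in signal detection [9] and are now a standard summary of diagnostic tests and classifiers. The curve of the likelihood ratio lies above all others, so its geometry measures how different two distributions are. Its area is the maximal AUC. Its arc length is an $f$-divergence plus a constant [17, 22].

Such quantities are usually estimated by fitting a function. Liu [17] applies the variational method of Nguyen et al. [21] to the arc length. The maximizer is the arctangent of the likelihood ratio, and he uses its estimate to bound the maximal AUC approximately from below. Evaluating a fitted function on held-out data gives a lower confidence bound that is valid for all distributions. One-sided inference of this kind is often all that is possible without assumptions [5], and it has limits of its own [18].

Fitting can sometimes be avoided. Smooth functionals of a density can be estimated faster than the plug-in rate [2, 4], and so, by logarithmic factors, can non-smooth ones [11]. Testing is easier than estimation [12]. The accuracy of the best linear predictor can sometimes be estimated before any good predictor is found [14]. Each of these results concerns a particular model. Gerber and Polyanskiy [7] observed a quadratic relation between the sample sizes for testing and for estimation in several classes. Jia and Polyanskiy [13] obtained one direction of it for orthosymmetric convex sets in the Gaussian sequence model. In the worst case over all models with a given pilot accuracy, nothing is gained over first-order estimators [1].

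How large can the gain be in the *best* case? Could some statistic certify a high AUC with far fewer examples, or far less computation, than it takes to find a good score?

We show that the gain is at most quadratic. Any lower confidence bound can be used as a black box to train a score that attains it (Theorem 1), and our sample size is optimal (Proposition 1). For the arc length, this gives the exact set of possible convergence exponents (Theorems 2 and 3). A second argument covers estimators and tests that are valid only on a convex model (Theorem 4). It removes the orthosymmetry condition of [13] and extends the relation to convex classes of bounded densities.

The closest earlier work to Theorem 1 is that of Vadhan [26] and of Kothari and Livni [15]. They turn an algorithm that distinguishes a hypothesis class from random labels into a learner for that class. The reduction in [15] has a cubic cost in sample size. Like them, we use Yao's hybrid argument [28]. Improving a simulator until it fools a test is the method of [6, 25]. Measuring progress by logarithmic loss appears in [27], and reading a test as a likelihood ratio in [24]. Theorem 4 uses the pinning argument of [19, 23]. To our knowledge, the quadratic reduction, the region of exponents and the Fano inequality for testing are new.

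## 2 Background

### 2.1 An Illustrative Example

Take $k$ pairs of points. In each pair one point is positive and the other is negative, and we do not know which. Let the two class distributions be uniform on the positive and on the negative points. The maximal AUC is $1$ and the arc length is $2$.

A score trained on $o(k)$ examples has seen almost none of the pairs, so its AUC is close to $1/2$. Yet after a large multiple of $\sqrt k$ examples, some points have appeared twice. Suppose that repeats are as frequent as uniformity predicts, and that they always carry the same label. We can then conclude, with no assumption on the distribution, that the maximal AUC is close to $1$.

So fitting a score can waste a quadratic factor. We will see that it never has to waste more.

### 2.2 ROC Criteria in a Probabilistic Setting

Let $Q$ be a law of $(X,Y)$ on $\mathcal X\times\{0,1\}$, where $\mathcal X$ is any measurable space. Write $\eta_Q(x)=Q(Y=1\mid X=x)$. We identify a pair of class distributions with the *balanced* law in which $Y$ is a fair coin. Its likelihood ratio is $\eta/(1-\eta)$. From $n$ draws of each class one can generate $n$ labelled examples.

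A *predictor* is a function $p:\mathcal X\to[0,1]$, which also serves as a score. All maps are assumed measurable. The letter $C$ denotes constants that may change from line to line.

**Definition 1.** A *criterion* is a map
$$V_Q(p)=\mathbb E\,h\big(p(X),Y,p(X'),Y'\big),\qquad |h|\le H,$$
where $(X,Y)$ and $(X',Y')$ are independent with law $Q$, such that $V_Q(p)\le V_Q(\eta_Q)$ for all $Q$ and $p$. Its optimal value is $D(Q):=V_Q(\eta_Q)$.

There are two main examples.

- **AUC.** Let $V_Q(p)=\frac12+\mathbb E[(Y-Y')\operatorname{sign}(p(X)-p(X'))]$. For balanced $Q$ this is the AUC of $p$, and $D(Q)$ is the maximal AUC.

- **$f$-divergences.** For a convex Lipschitz function $\varphi$ on $[0,1]$ with a bounded subgradient $\varphi'$, let
$$V_Q(p)=\mathbb E\big[\varphi(p(X))+\varphi'(p(X))(Y-p(X))\big],\qquad D(Q)=\mathbb E\,\varphi(\eta_Q(X)).\tag{1}$$

The choice $\varphi(t)=|2t-1|$ gives total variation. The choice
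$$\varphi(t)=2\sqrt{t^2+(1-t)^2}\tag{2}$$
gives the arc length. For balanced $Q$, the criterion (1) is then Liu's objective $\mathbb E_+\sin v+\mathbb E_-\cos v$ with $v=\arctan\frac p{1-p}$. The map from $p$ to $v$ has derivative in $[1,2]$. Estimating $\eta$ in $L^2$ is therefore equivalent to estimating the arctangent likelihood ratio.

Since $D$ is a supremum of expectations of bounded kernels,
$$|D(Q)-D(Q')|\le 4H\,\mathrm{TV}(Q,Q').\tag{3}$$

### 2.3 Certificates

For $\kappa\in[0,1/2)$, let $\mathcal Q_\kappa$ be the set of all laws with $\eta_Q\in[\kappa,1-\kappa]$. Thus $\mathcal Q_0$ contains every law. Fix $0<\alpha<\beta\le1$.

**Definition 2.** A *certificate* of level $\alpha$ on $\mathcal Q_\kappa$ is a possibly randomized statistic $L$ of $n$ examples such that $Q^n(L>D(Q))\le\alpha$ for all $Q\in\mathcal Q_\kappa$. It *reaches* $\ell$ on a law $P$ if $P^n(L\ge\ell)\ge\beta$.

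A certificate may be designed for a special model and be useless elsewhere. It only has to remain valid.

A distribution-free bound designed for $m$ draws from each class fits this definition. Take $Cm$ examples with label frequency $\hat\pi$. Apply the bound to the first $m$ examples of each class and subtract $4H(|\hat\pi-\frac12|+m^{-1/2})$. Output $-\infty$ if either class is short. A law $Q$ is at total variation distance $|Q(Y=1)-\frac12|$ from its balanced version. By (3) and Chebyshev's inequality, $\alpha$ and $\beta$ change arbitrarily little when $C$ is large. The value reached on a balanced law falls by $O(m^{-1/2})$.

## 3 Turning a Lower Bound into a Score

### 3.1 From a Test to a Better Predictor

Let $P\in\mathcal Q_\kappa$ be the unknown law, with marginal $\mu$ and regression function $\eta$. From now on, the predictors we construct take values in $(0,1)\cap[\kappa,1-\kappa]$. For such a predictor $p$, define
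$$\mathcal K(p)=\mathbb E_\mu\Big[\eta\log\frac\eta p+(1-\eta)\log\frac{1-\eta}{1-p}\Big]\ge0 .$$

Let $Q_p$ be the law in which $X\sim\mu$ and $Y\sim\mathrm{Bernoulli}(p(X))$. We can simulate it by relabelling real examples. Under $Q_p$ the predictor $p$ is optimal, so a certificate will rarely exceed the value of $p$. If it does so on real data, then it distinguishes real labels from simulated ones.

Suppose that a randomized test $T\in\{0,1\}$ of $n$ examples makes this distinction. The usual hybrid argument extracts a function whose correlation with $Y-p(X)$ is of order $1/n$. A gradient step then lowers the loss by order $1/n^2$, which leads to $n^2$ rounds and $n^3$ examples. We instead treat $1+\gamma T$ as a likelihood ratio and apply Bayes' rule.

**Algorithm 1** (one update, given $p$, $T$ and $\gamma\in(0,1]$).

1. Draw $n$ fresh examples $(x_i,y_i)$ and a uniform index $j\in\{1,\dots,n\}$.
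2. For $l=1,\dots,n$, independently draw a seed for $T$ and labels $\tilde y_i^{\,l}\sim\mathrm{Bernoulli}(p(x_i))$ for $i>j$. Let $T^l(x,y)$ be the output of $T$, with the $l$th seed, on
$$(x_1,y_1),\dots,(x_{j-1},y_{j-1}),\ (x,y),\ (x_{j+1},\tilde y^{\,l}_{j+1}),\dots,(x_n,\tilde y^{\,l}_n).$$
3. Put $\hat a_y(x)=1+\frac\gamma n\sum_{l=1}^nT^l(x,y)$. Return the function
$$p'(x)=\frac{p(x)\hat a_1(x)}{p(x)\hat a_1(x)+(1-p(x))\hat a_0(x)},$$
clipped to $[\kappa,1-\kappa]$.

**Lemma 1.** If $P^n(T=1)-Q_p^n(T=1)\ge\gamma$, then $\mathbb E\,\mathcal K(p')\le\mathcal K(p)-\gamma^2/(3n)$.

The proof is in Appendix A. The gain is of order $1/n$, so $O(n)$ rounds will suffice.

### 3.2 Finite Sample Guarantee

Set $\gamma=(\beta-\alpha)/2$ and $\Delta=H\sqrt{6/(\gamma n)}$. Given $n$ examples, let $\hat V(p)$ be the average of $h$ over $\lfloor n/2\rfloor$ disjoint pairs. Our test asks whether the certificate beats the current score:
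$$T_p=\mathbf 1\{L>\hat V(p)+\Delta\}.\tag{4}$$

**Algorithm 2** (given a predictor $p_0$, a number $r>0$ and $\delta\in(0,1/2]$).

1. Starting from $p_0$, apply Algorithm 1 for $R=\lceil 6nr/\gamma^2\rceil$ rounds. In each round use the test $T_p$ of the current predictor $p$.
2. Make $J=\lceil\log_2(2/\delta)\rceil$ independent runs of step 1.
3. Estimate $V_P$ for every iterate on $n\lceil\log(4J(R+1)/\delta)\rceil$ fresh pairs of examples. Return the best iterate $\hat p$.

**Theorem 1** (every certificate is attained by a score). Let $V$ be a criterion, and let $L$ be a level-$\alpha$ certificate on $\mathcal Q_\kappa$ that uses $n\ge2$ examples. Algorithm 2 uses at most
$$C\,(n^2r+n\log n)\log(1/\delta)$$
examples. For every $P\in\mathcal Q_\kappa$ with $\mathcal K(p_0)\le r$, and every $\ell$ that $L$ reaches on $P$,
$$V_P(\hat p)\ge\ell-C/\sqrt n$$
with probability at least $1-\delta$. The constant $C$ depends only on $H$ and $\beta-\alpha$.

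The proof is in Appendix B. The choice $p_0\equiv\frac12$, $r=\log2$ is always allowed, and it uses $O(n^2\log(1/\delta))$ examples. The learner does not need to know $\ell$ or the model for which $L$ was designed.

Evaluating $\hat p$ on held-out data gives a variational lower bound within $O(n^{-1/2})$ of $\ell$. In this sense, variational bounds match every other distribution-free method after squaring the sample size. The square is necessary.

**Proposition 1.** There is $c>0$ such that, for all large $n$, some class $\mathcal P$ of balanced laws has the following properties.

1. A certificate of level $0.1$ on $\mathcal Q_0$ for the maximal AUC, using $n$ examples, outputs $0.99$ with probability at least $0.9$ on every $P\in\mathcal P$.
2. Every learner that uses at most $cn^2$ examples has expected AUC at most $0.51$ on some $P\in\mathcal P$.

The same holds for the arc length, with $1.99$ and $\sqrt2+0.01$ in place of $0.99$ and $0.51$.

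The proof is in Appendix D.

### 3.3 Discussion of Computational Complexity

Take $\delta$ constant and $r=\log 2$. Each update stores the current predictions at its own $n$ points. Evaluating that update at a new point then takes $2n$ calls to $L$. The final score therefore costs $O(n^2)$ calls per point, and training costs $O(n^4)$ calls.

Consequently, the AUC that can be certified in polynomial time is the AUC that can be achieved in polynomial time, up to any inverse polynomial error. To reduce the error in Theorem 1, pad $L$ with examples that it ignores. Any hardness result for learning a score is thus also a hardness result for certifying that a good score exists.

## 4 Convergence Rates for the Arc Length

In this section $\kappa>0$, so the likelihood ratio is bounded. We take $\alpha=0.1$ and $\beta=0.8$. For the arc length, $D(P)-V_P(p)$ controls $\mathcal K(p)$. A coarse certificate can therefore supply a warm start for a finer one.

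**Theorem 2.** Let $\varphi$ in (1) have a continuous, positive second derivative on $[0,1]$, as (2) does. Let $\mathcal P\subset\mathcal Q_\kappa$ be any class, and let $0<a\le1/2$. Suppose that for each $n$ some certificate on $\mathcal Q_\kappa$ with $n$ examples reaches $D(P)-An^{-a}$ on every $P\in\mathcal P$. Then for each $N$ there is an estimator with $N$ examples such that, for every $P\in\mathcal P$,
$$\mathbb E_\mu(\hat p-\eta)^2\le C\,N^{-a/(2-a)}$$
with probability at least $0.9$. The constant $C$ depends only on $A$, $a$, $\kappa$ and $\varphi$.

The proof is in Appendix C.

Define two exponents for a class $\mathcal P$. Let $a(\mathcal P)$ be the supremum of the $a\in[0,1/2]$ for which such certificates exist for the arc length. Let $s(\mathcal P)$ be the supremum of the $s$ for which squared error $O(N^{-s})$ is attainable with probability $0.9$, uniformly over $\mathcal P$.

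**Theorem 3** (all possible exponents). Every class $\mathcal P\subset\mathcal Q_\kappa$ satisfies
$$a(\mathcal P)\ge\min\{s(\mathcal P),\tfrac12\},\qquad s(\mathcal P)\ge\frac{a(\mathcal P)}{2-a(\mathcal P)} .$$
Conversely, suppose that $0<s\le a\le\min\{\frac12,\frac{2s}{1+s}\}$. Then some class of balanced laws in $\mathcal Q_\kappa$, on a countable space, has exponents exactly $a$ and $s$.

The proof is in Appendix D.

For a root-$n$ lower bound, it is well known to be sufficient that the likelihood ratio can be learned at rate $n^{-1/4}$ in $L^2$. Theorem 2 shows that rate $n^{-1/6}$ is necessary, in every model. Theorem 3 shows that neither exponent can be improved.

## 5 Estimating the Arc Length over Convex Classes

A minimax estimator need not be valid outside its model, so it need not be a certificate. Some condition on the model is then required, because the arc length might be constant on it. We show that convexity is enough.

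A *convex model* $\mathcal C$ is either a convex set of probability measures, or a Gaussian family $\{N(\theta,I):\theta\in\Gamma\}$ with $\Gamma\subset\ell^2$ convex. Let $d$ be any metric on $\mathcal C$. Let $n_{\rm gof}(\varepsilon)$ be the least $n$ such that every $Q\in\mathcal C$ can be tested against $\{P\in\mathcal C:d(P,Q)\ge\varepsilon\}$ from $n$ observations, with both error probabilities at most $0.1$.

**Theorem 4** (Fano inequality for testing). Let $P_1,\dots,P_M$ be members of a convex model with pairwise distances at least $2\varepsilon$. Suppose that $\mathrm{KL}(P_i\|Q_0)\le r$ for all $i$ and some $Q_0\in\mathcal C$. Then
$$\log M\le 1+125\,r^2\,n_{\rm gof}(\varepsilon)^2 .$$

The proof is in Appendix E. Fano's inequality says that estimation needs about $(\log M)/r$ observations. The same packing shows that testing needs about $\sqrt{\log M}/r$. The packing does not need any product structure or symmetry.

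We apply this in two settings:

- a compact convex set $\Gamma$ with the $\ell^2$ norm;
- a convex class of densities with values in $[1/B,B]$ relative to a probability measure, with the $L^2$ norm.

Let $n_{\rm est}(\varepsilon)$ be the least sample size that allows estimation within $\varepsilon$ with probability $0.9$, uniformly over the model.

**Corollary 1.** In both settings, with $C$ depending at most on $B$,
$$n_{\rm est}(C\varepsilon)\le C\big(1+\varepsilon^{-2}+\varepsilon^2n_{\rm gof}(\varepsilon)^2\big).$$

**Corollary 2.** Let $\mathcal C$ be a convex class of densities with values in $[1/B,B]$, and let $0<a<1$. Suppose that the arc length can be estimated within $An^{-a}$, with probability $0.9$, from $n$ draws of each class, for every $n$ and all pairs of class densities in $\mathcal C$. Then the $L^2$ covering numbers of $\mathcal C$ satisfy
$$\log\mathcal N(\varepsilon)\le C\varepsilon^{-4(1-a)/a}\qquad(0<\varepsilon\le1).$$
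In particular, root-$n$ estimation requires $\log\mathcal N(\varepsilon)=O(\varepsilon^{-4})$.

Both corollaries are proved in Appendix E. Densities of Hölder smoothness $\sigma$ on a $q$-dimensional cube have entropy of order $\varepsilon^{-q/\sigma}$. Corollary 2 then gives $a\le4\sigma/(4\sigma+q)$, and root-$n$ estimation requires $\sigma\ge q/4$. These are the classical limits for smooth functionals [2, 4]. They follow from convexity and entropy alone.

## 6 Conclusions

A valid lower bound on the maximal AUC or on the arc length contains enough information to train a score that attains it. The cost is a square in sample size, which is optimal, and a polynomial in running time. The same quadratic relation determines the possible convergence exponents for the arc length, and it limits testing over convex models.

Some cases remain open. The certificates constructed for Theorem 3 are valid on $\mathcal Q_\kappa$. If validity on $\mathcal Q_0$ is required, its two inequalities still hold, but we have not shown that the whole region is attained. We also have not determined the region for unbounded likelihood ratios or for the AUC.

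## A Proof of Lemma 1

Consider a sample $(x_i,y_i)_{i\le n}$ from $P$. For $0\le j\le n$, keep the labels $y_1,\dots,y_j$ and replace each later label by an independent $\mathrm{Bernoulli}(p(x_i))$ variable. Let $W_j$ be the expectation of $1+\gamma T$ over these replacements and the seed of $T$. It is a function of the sample.

For $t\in[0,1]$, concavity gives $\log(1+\gamma t)\ge t\log(1+\gamma)\ge\gamma t-\gamma^2/2$. Also $\log W_0\le W_0-1$. Hence
$$\mathbb E\log W_n\ge\gamma P^n(T=1)-\gamma^2/2,\qquad \mathbb E\log W_0\le\gamma\,Q_p^n(T=1).$$
By the hypothesis,
$$\sum_{j=1}^n\mathbb E\log\frac{W_j}{W_{j-1}}\ge\frac{\gamma^2}2.\tag{5}$$

Fix $j$ and all examples except the $j$th. Let $a_y(x)$ be the value of $W_j$ when the $j$th example is $(x,y)$. The corresponding value of $W_{j-1}$ is $p(x)a_1(x)+(1-p(x))a_0(x)$.

The estimate $\hat a_y(x)$ is an average of $n$ independent variables in $[1,1+\gamma]$ with mean $a_y(x)$. Its variance is at most $\gamma^2/(4n)$. The second derivative of the logarithm is at least $-1$ on $[1,\infty)$. Averaging over step 2 of the algorithm, and using Jensen's inequality for the second bound, gives
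$$\mathbb E\log\hat a_y\ge\log a_y-\frac{\gamma^2}{8n},\qquad \mathbb E\log\big(p\hat a_1+(1-p)\hat a_0\big)\le\log\big(pa_1+(1-p)a_0\big).$$

Before clipping,
$$\mathcal K(p)-\mathcal K(p')=\mathbb E_{(X,Y)\sim P}\log\frac{\hat a_Y(X)}{p(X)\hat a_1(X)+(1-p(X))\hat a_0(X)} .$$
Placing $(X,Y)$ in position $j$ gives a sample with law $P^n$. Since $j$ is uniform, (5) shows that the expected decrease is at least
$$\frac{\gamma^2}{2n}-\frac{\gamma^2}{8n}\ge\frac{\gamma^2}{3n}.$$
Clipping to an interval that contains $\eta(x)$ cannot increase the integrand of $\mathcal K$. ∎

## B Proof of Theorem 1

Since $\lfloor n/2\rfloor\ge n/3$, Chebyshev's inequality gives, for every $Q$ and every fixed $p$,
$$Q^n\big(|\hat V(p)-V_Q(p)|>\Delta\big)\le\frac{3H^2}{n\Delta^2}=\frac\gamma2 .$$

The law $Q_p$ belongs to $\mathcal Q_\kappa$, and $D(Q_p)=V_{Q_p}(p)$. Validity of $L$ therefore gives $Q_p^n(T_p=1)\le\alpha+\gamma/2$.

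Call $p$ *bad* if $V_P(p)<\ell-2\Delta$. If $p$ is bad, then $T_p=1$ whenever $L\ge\ell$ and $\hat V(p)\le V_P(p)+\Delta$. Hence $P^n(T_p=1)\ge\beta-\gamma/2$. The difference between the two probabilities is at least $\beta-\alpha-\gamma=\gamma$. Lemma 1 therefore applies to every bad predictor.

Consider one run $p_0,\dots,p_R$. Let $\tau$ be the first index at which the iterate is not bad, with $\tau=\infty$ if there is none. The event $\{\tau>i\}$ is determined by the first $i$ rounds, and each round uses fresh examples. Summing Lemma 1 over the rounds before $\min(\tau,R)$ and using $\mathcal K\ge0$ gives
$$r\ge\mathcal K(p_0)-\mathbb E\,\mathcal K(p_{\min(\tau,R)})\ge\frac{\gamma^2}{3n}\,\mathbb E\min(\tau,R)\ge\frac{\gamma^2R}{3n}\Pr(\tau>R).$$
So $\Pr(\tau>R)\le1/2$. With probability at least $1-\delta/2$, some iterate of some run is not bad.

There are at most $J(R+1)$ iterates, and they are independent of the validation sample. By Hoeffding's inequality, all validation errors are at most $\Delta$ with probability at least $1-\delta/2$. On these two events, $V_P(\hat p)\ge\ell-4\Delta$.

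The algorithm uses $JRn+2n\lceil\log(4J(R+1)/\delta)\rceil$ examples. Since $\log(R+1)\le C\log n+r$, this is within the stated bound. ∎

## C Proof of Theorem 2

Let $c_\varphi=\frac12\min\varphi''$. By (1) and Taylor's formula,
$$D(P)-V_P(p)\ge c_\varphi\,\mathbb E_\mu(p-\eta)^2 .$$
Bounding the Kullback–Leibler divergence by the $\chi^2$-divergence gives
$$\mathcal K(p)\le\frac{\mathbb E_\mu(p-\eta)^2}{\kappa(1-\kappa)} .$$

Run Algorithm 2 in stages $j=1,\dots,m$, each on fresh examples. Stage $j$ uses the certificate with $2^j$ examples and failure probability $\delta_j=2^{j-m-1}/10$. Stage 1 starts from $p_0\equiv\frac12$ with $r_1=\log 2$. Each later stage starts from the output of the previous one.

Suppose that the starting predictor of stage $j$ has $\mathcal K\le r_j$. Since $a\le1/2$, Theorem 1 shows that, with probability at least $1-\delta_j$, its output has squared error at most $A'2^{-aj}$. Here $A'=(A+C)/c_\varphi$ does not depend on $j$ or $r_j$. We may therefore take $r_{j+1}=A'2^{-aj}/(\kappa(1-\kappa))$.

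All stages succeed with probability at least $0.9$. Since $2-a>1$, the total number of examples is at most
$$C\sum_{j=1}^m\big(2^{(2-a)j}+j2^j\big)(m-j+1)\le C'\,2^{(2-a)m}.$$
Choose the largest $m$ for which the right side is at most $N$. The final squared error is then $O(N^{-a/(2-a)})$. If there is no such $m$, then $N$ is bounded and the claim follows by enlarging the constant. ∎

## D Proofs of Proposition 1 and Theorem 3

### D.1 A Test Based on Repeated Points

The following is a variant of the collision test [8]. Fix $\kappa\in[0,1/2)$ and a set $G$ of $k$ points. For $Q\in\mathcal Q_\kappa$ and $i\in G$, put
$$\mu_i=Q(X=i),\qquad u_i=\mu_i\frac{\eta_Q(i)-\kappa}{1-2\kappa},\qquad v_i=\mu_i-u_i,\qquad \iota(Q)=\sum_{i\in G}\min(u_i,v_i).$$
Both $u_i$ and $v_i$ are nonnegative. The *impurity* $\iota(Q)$ vanishes exactly when $\eta_Q\in\{\kappa,1-\kappa\}$ almost surely on $G$.

**Lemma 2.** Let $0<\varepsilon\le m\le1$ and $n\ge C_1(\sqrt k/\varepsilon+\varepsilon^{-2})$, where $C_1$ depends only on $\kappa$. There is a test with $n$ examples such that:

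- it accepts with probability at least $0.98$ if $\iota(Q)=0$ and $\mu_i=m/k$ for all $i\in G$;
- it rejects with probability at least $0.98$ if $\iota(Q)>\varepsilon$.

*Proof.* Let $w=m/k$ and
$$S=w^{-1}\sum_{i\in G}\big[(\mu_i-w)^2+u_iv_i\big].$$
If $\mu_i\ge w/2$, then $\min(u_i,v_i)\le2u_iv_i/\mu_i\le4u_iv_i/w$. Otherwise $\min(u_i,v_i)\le w/4\le(\mu_i-w)^2/w$. Hence $\iota(Q)\le4S$. In the first case of the lemma, $S=0$.

Put $g(y)=(y-\kappa)/(1-2\kappa)$. Let $U$ be the average, over ordered pairs of distinct examples, of
$$w^{-1}\mathbf 1\{X=X'\in G\}\big[1+g(Y)(1-g(Y'))\big].$$
Let $\hat m$ be the empirical frequency of $G$. Then $\hat S=U-2\hat m+m$ is unbiased for $S$. The variance formula for U-statistics gives
$$\operatorname{Var}\hat S\le C\Big(\frac1n+\frac{\sum_i\mu_i^3}{nw^2}+\frac{\sum_i\mu_i^2}{n^2w^2}\Big).$$

Since $\sum_i(\mu_i-w)^2\le wS$, we have
$$\sum_i\mu_i^2\le2kw^2+2wS,\qquad\sum_i\mu_i^3\le4kw^3+4(wS)^{3/2}.$$
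Using $kw\le1$, $1/w\le k/\varepsilon$ and the bound on $n$,
$$\operatorname{Var}\hat S\le\frac C{C_1}\big(\varepsilon^2+S\varepsilon+S^{3/2}\varepsilon^{1/2}\big)\le\frac{C'}{C_1}(S+\varepsilon)^2 .$$
Accept when $\hat S\le\varepsilon/8$. For large $C_1$, Chebyshev's inequality gives both claims. ∎

### D.2 Proof of Proposition 1

Use the class of Section 2.1 with $k=\lfloor c'n^2\rfloor$ pairs, and let $G$ be its $2k$ points. Fix a small absolute constant $\varepsilon$. If $c'$ is small enough, Lemma 2 applies with $\kappa=0$ and $m=1$.

The certificate outputs $0.99$ if three conditions hold: the test of Lemma 2 accepts, every example lies in $G$, and the label frequency is within $\varepsilon$ of $1/2$. Otherwise it outputs $-\infty$. On the class, and for large $n$, all three hold with probability at least $0.9$.

Suppose that they hold with probability greater than $0.1$ under some law $Q$. For large $n$ this forces
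$$\iota(Q)\le\varepsilon,\qquad Q(X\notin G)\le\varepsilon,\qquad|Q(Y=1)-\tfrac12|\le2\varepsilon .$$
Delete the mass outside $G$ and the minority label at each point, then rescale each class to mass $1/2$. The resulting law is balanced, has disjoint class supports, and is within $C\varepsilon$ of $Q$ in total variation. By (3), $D(Q)\ge1-C\varepsilon\ge0.99$. So the certificate is valid. The same argument gives $1.99$ for the arc length.

Now orient the pairs independently and uniformly at random. After $N$ examples, the posterior mean of $\eta$ is $1/2$ outside a set of mass at most $N/k$. For a fixed predictor and marginal, both criteria are affine in $\eta$. The expected AUC is therefore at most $\frac12+N/k$. The expected arc length objective is at most $\sqrt2+N/k$. Take $N\le k/100$. ∎

### D.3 Proof of Theorem 3

The second inequality is Theorem 2. For the first, train a predictor on half of the sample. Estimate its value on the other half and subtract $C/\sqrt n$. This gives a valid certificate. Its gap is $O(n^{-s}+n^{-1/2})$, because $D(P)-V_P(p)\le C\,\mathbb E_\mu(p-\eta)^2$.

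For the converse we build two families, each with a parameter $b>0$. The space consists of a point $0$ and disjoint blocks, one for each family and each $k\ge1$. A block is a finite set of pairs $\{(i,+1),(i,-1)\}$.

A law with index $k$ spreads mass $m_k=k^{-b}$ uniformly over its block and puts the remaining mass at $0$. For a sign pattern $\omega$, its regression function is
$$\eta(0)=\tfrac12,\qquad\eta(i,\pm1)=\tfrac12\pm\omega_i(\tfrac12-\kappa).$$
The law is balanced. Its arc length is $\sqrt2+c_\kappa m_k$, where $c_\kappa=\varphi(\kappa)-\sqrt2\in(0,1)$.

- In $\mathcal A_b$, the block has $k$ pairs and $\omega$ is arbitrary.
- In $\mathcal B_b$, the pairs are indexed by the field $\mathbb F_q$, where $q$ is a power of two with $100k^2\le q<200k^2$. The patterns are $\omega_i=(-1)^{\mathrm{Tr}\,f(i)}$, where $f$ is a polynomial of degree less than $k$. For uniform $f$, these signs are uniform and $k$-wise independent.

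**Learning both families.** Use half of the sample to identify the block. If no block point appears, predict $1/2$. This contributes at most $m_ke^{-\lfloor N/2\rfloor m_k}\le C/N$ to the expected squared error.

Otherwise, run least squares on the other half over the patterns of that block. There are at most $\exp(Ck\log 2k)$ of them. The standard bound for a finite, well-specified class gives expected squared error at most
$$C\min\{m_k,\;k\log(2k)/N\}\le CN^{-b/(1+b)}\log N .$$
So both families have $s\ge b/(1+b)$.

**$\mathcal A_b$ cannot be learned faster.** Let $k$ be the least integer with $Nm_k\le k/8$, and draw $\omega$ uniformly. With probability at least $3/4$, at least $k/2$ pairs are unseen. Their signs are independent and uniform given the data. With conditional probability at least $1/2$, any estimator errs by at least $\frac12-\kappa$ at the point $(i,+1)$ for at least half of them.

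The squared error is thus at least a constant times $m_k\asymp N^{-b/(1+b)}$, with probability at least $3/8$. Hence $s(\mathcal A_b)=b/(1+b)$.

**$\mathcal A_b$ can be certified quickly.** Let $a'=\min\{\frac12,\frac{2b}{1+2b}\}$ and $\varepsilon=C_2n^{-a'}$, with $C_2$ large. Use half of the sample to find a block $G$, with index $k$. Output $\sqrt2$ if none appears or if $m_k<\varepsilon$.

Otherwise $k\le\varepsilon^{-1/b}$. The choice of $a'$ then makes the other half large enough for Lemma 2, with $2k$ points and $m=m_k$. Let $\hat m$ be the frequency of $G$ in that half. If the test accepts, output
$$\max\{\sqrt2,\;\sqrt2+c_\kappa(\hat m-\varepsilon)-2\varepsilon\}.$$
If it rejects, output $\sqrt2$.

The function (2) is symmetric about $1/2$, is $2$-Lipschitz, and has minimum $\sqrt2$. So every $Q\in\mathcal Q_\kappa$ satisfies
$$D(Q)\ge\sqrt2+c_\kappa Q(X\in G)-2\iota(Q).$$
Conditionally on the first half, Lemma 2 and Chebyshev's inequality for $\hat m$ show that the output has level $0.1$.

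On $\mathcal A_b$, the output is within $\varepsilon$ of $D$ if $m_k<\varepsilon$. If $m_k\ge\varepsilon$, then with probability at least $0.9$ the block is found, the test accepts and the output is within $4\varepsilon$ of $D$. Hence $a(\mathcal A_b)\ge a'$.

**$\mathcal B_b$ cannot be certified quickly.** Let $k$ be the least integer with $nm_k\le k/100$. With probability at least $0.98$, the sample contains at most $k$ block points and they lie in distinct pairs. This event depends only on the points.

On that event, after averaging over $f$, the labels are independent fair coins. The mixture of the sample laws is therefore within $0.02$ in total variation of the sample law with the same marginal and $\eta\equiv\frac12$. That law has arc length $\sqrt2$.

So on some member of $\mathcal B_b$, a valid certificate exceeds $\sqrt2$ with probability at most $0.12$. Its gap is at least $c_\kappa m_k\asymp n^{-b/(1+b)}$. Together with the first inequality of the theorem, this gives $a(\mathcal B_b)=b/(1+b)$ for $b\le1$.

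**Combining the families.** Given $s$ and $a$ as in the theorem, take
$$\mathcal P=\mathcal A_{s/(1-s)}\cup\mathcal B_{a/(1-a)} .$$
Any block point reveals its family. A learner or a certificate can therefore use a first portion of the sample to choose which procedure to run on the rest. If no block point appears, it predicts $1/2$ or outputs $\sqrt2$, as above. Each exponent of the union is thus the smaller of the two exponents.

The first family has learning exponent $s$ and certification exponent at least $\min\{\frac12,\frac{2s}{1+s}\}\ge a$. The second has learning exponent at least $a\ge s$ and certification exponent $a$. The union has exponents $s$ and $a$. ∎

## E Proofs of Theorem 4 and Its Corollaries

### E.1 Proof of Theorem 4

We may assume that $n=n_{\rm gof}(\varepsilon)$ is finite and that $r>0$. Let $\xi$ be uniform on $\{1,\dots,M\}$. Given $\xi$, let $Z_1,Z_2,\dots$ be independent with law $P_\xi$, and write $Z^t=(Z_1,\dots,Z_t)$.

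For a convex set of measures, let $\bar P_t$ be the posterior mean of $P_\xi$ given $Z^t$. For a Gaussian family, let $\bar P_t=N(\bar\theta_t,I)$, where $\bar\theta_t$ is the posterior mean of the parameter. In both cases $\bar P_t\in\mathcal C$.

Put $I_t=\mathbb E\,\mathrm{KL}(P_\xi\|\bar P_t)$. The law $\bar P_t$ minimizes the posterior expected divergence over $\mathcal C$. So $I_t$ is nonincreasing and $I_0\le r$.

Let $\Pi_t$ be the conditional law of $(Z_{t+1},\dots,Z_{t+n})$ given $Z^t$. Then
$$\mathbb E\,\mathrm{KL}(\Pi_t\|\bar P_t^{\otimes n})=nI_t-I(\xi;Z_{t+1},\dots,Z_{t+n}\mid Z^t).$$

We claim that the conditional mutual information is at least $nI_{t+n}$. For a convex set of measures, it equals $\sum_{j=0}^{n-1}I_{t+j}$ by the chain rule. For a Gaussian family, $I_u$ is half the minimum mean squared error at signal-to-noise ratio $u$. This is nonincreasing in real $u$, and the identity of Guo, Shamai and Verdú [10] states that $I(\xi;Z^t)=\int_0^tI_u\,du$. The claim follows in both cases, so
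$$\mathbb E\,\mathrm{KL}(\Pi_t\|\bar P_t^{\otimes n})\le n(I_t-I_{t+n}).$$

Let $R=\lceil100nr\rceil$. The differences $I_t-I_{t+n}$ for $t=0,n,\dots,(R-1)n$ sum to at most $r$. For one of these values of $t$, the right side above is at most $1/100$. By Pinsker's and Jensen's inequalities,
$$\mathbb E\,\mathrm{TV}(\Pi_t,\bar P_t^{\otimes n})\le0.08,\qquad t\le100n^2r .$$

Fix a value of $Z^t$, and take a test of the null hypothesis $\bar P_t$. Under $\Pi_t$ it rejects with probability at most $0.1+\mathrm{TV}(\Pi_t,\bar P_t^{\otimes n})$. It also rejects with probability at least $0.9$ times the posterior mass of $\{i:d(P_i,\bar P_t)\ge\varepsilon\}$.

At most one index lies outside this set, because the $P_i$ are $2\varepsilon$-separated. Hence the posterior mode differs from $\xi$ with probability at most $(0.1+0.08)/0.9=1/5$. Fano's inequality now gives
$$\tfrac45\log M-\log2\le I(\xi;Z^t)\le tr\le100n^2r^2,$$
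which proves the theorem. ∎

### E.2 Proof of Corollary 1

Let $M(\varepsilon)$ be the largest size of a $2\varepsilon$-separated subset of the model within a ball of radius $4\varepsilon$ centred in the model. Every member of such a ball has Kullback–Leibler divergence at most $C\varepsilon^2$ from the centre. The constant is $8$ for Gaussians and $16B$ for densities. Theorem 4 gives
$$\log M(\varepsilon)\le1+C\varepsilon^4n_{\rm gof}(\varepsilon)^2.\tag{6}$$

By convexity, a packing can be shrunk towards its centre. So $M(\rho)\le M(\varepsilon)$ for all $\rho\ge\varepsilon$.

We now use the classical local entropy bound [3, 16], for which see also [20] in the Gaussian case. If $\log M(\rho)\le\Lambda$ for all $\rho\ge\varepsilon$, then $\lceil C(1+\Lambda)/\varepsilon^2\rceil$ observations suffice to estimate within $C\varepsilon$ with probability $0.9$. It applies to our densities because their $L^2$ and Hellinger distances are equivalent. Substituting (6) proves the corollary. ∎

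### E.3 Proof of Corollary 2

For densities $p_+$ and $p_-$ bounded by $B$, the arc length minus $\sqrt2$ equals
$$\int\Big(\sqrt{p_+^2+p_-^2}-\frac{p_++p_-}{\sqrt2}\Big)\ge\frac{\|p_+-p_-\|_2^2}{4\sqrt2\,B}.$$

To test a null hypothesis $Q\in\mathcal C$, use the observations as the positive sample and simulate the negative sample from $Q$. Reject when the estimated arc length exceeds $\sqrt2+An^{-a}$. Both error probabilities are at most $0.1$ once $2An^{-a}<\varepsilon^2/(4\sqrt2B)$. Hence $n_{\rm gof}(\varepsilon)\le C\varepsilon^{-2/a}$ for $\varepsilon\le B$, and (6) gives
$$\log M(\varepsilon)\le1+C\varepsilon^{-4(1-a)/a}.$$

A maximal separated set is a cover, so $\mathcal N(2\varepsilon)\le\mathcal N(4\varepsilon)M(\varepsilon)$. Also $\mathcal N(\varepsilon)=1$ for $\varepsilon\ge B$. Summing the logarithms over dyadic scales proves the corollary. ∎
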